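\documentclass[prl,twocolumn,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}

\begin{document}

\title{All Zero-Density Interfaces of Bounded Energy Deflect to Infinity\\ in Spin Glasses with $\theta'\ge 0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in the Gaussian Edwards-Anderson model no excitation of
bounded energy, however it is selected, has a pinned interface of zero
density, unless the lowest excitation energy on length scale $\ell$
tends to zero as $\ell\to\infty$. For metastable excitations we obtain
deflection at a power-law rate, up to energies that exceed the lowest one
by a logarithmic factor.
\end{abstract}

\maketitle

Numerical work of Krzakala and Martin \cite{KM00} and of Palassini and
Young \cite{PY00} suggests that Ising spin glasses in $d=3,4$ have
excitations on length scale $\ell$ whose interface with the ground state
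has about $\ell^{d_s}$ bonds, with $d_s<d$, and whose energy scales as
$\ell^{\theta'}$, with $\theta'=0$. Newman and Stein argued \cite{NS00}
that such an interface cannot be pinned, i.e., cannot remain in a fixed
window as the volume grows, and so cannot lead to a new ground state.
They then proved this \cite{NS01}, with no condition on the energy, for
an excitation whose joint distribution with the couplings is translation
invariant. That theorem does not cover other selections. A cube of side
$L$ might hold $L^{d-d_s}$ such interfaces, which together visit a
positive fraction of the bonds. One picked at random would miss the
origin, but a search using the couplings could find one passing through
it. More recent work \cite{NS25,NS26} addresses space-filling critical
droplets and leaves open those of zero density.

Here we exclude this possibility when $\theta'\ge0$. We show that all
zero-density interfaces of bounded energy then deflect to infinity
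simultaneously, whether or not they are stable and however many there
are. Equivalently, a pinned one of any finite energy forces the lowest
large-scale excitation energy to tend to zero. We also give a sharper,
unconditional bound for metastable excitations. All results are at zero
temperature.

Consider $H(\tau)=-\sum_{\langle uv\rangle}J_{uv}\tau_u\tau_v$ on a cube
of side $L$ with periodic boundary conditions, where the $J_{uv}$ are
independent standard Gaussians. Let $\pm\sigma$ be the ground state pair,
and put $x_{uv}=J_{uv}\sigma_u\sigma_v$. A \emph{cut} is a nonempty set
of bonds consisting of all those that join some set of sites to its
complement. Every $\tau\ne\pm\sigma$ arises from $\sigma$ by flipping one
side of a cut $C$, its interface, at an energy cost $2x(C)$, where
$x(C)=\sum_{e\in C}x_e$. The \emph{domains} of $C$ are the connected
components of the lattice with $C$ deleted.

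Let $\Lambda_r=\{-r,\dots,r\}^d$, let $\partial\Lambda_r$ be its outermost
layer, and let $B_r$ be the set of bonds with both ends in $\Lambda_r$.
Let $e_z$ be the bond from $z$ to $z+(1,0,\dots,0)$. A cut $C$ is
\emph{pinned to distance} $R$ if $e_0\in C$ and each end of $e_0$ is
joined to $\partial\Lambda_R$ by a path in $B_R\setminus C$. (Some such
condition is needed, since flipping one spin always puts an interface at
the origin.) Fix any function $n(r)$ with $n(r)/r^d\to0$. We denote by
$\Pi_R(E)$ the event that \emph{some} cut $C$ of energy at most $E$ is
pinned to distance $R$ and has $|C\cap B_r|\le n(r)$ for all $r\le R$.

A cut $C$ has \emph{scale} $\ell$ if it contains a bond of $B_\ell$ each
of whose ends is joined to $\partial\Lambda_{2\ell}$ by a path in
$B_{2\ell}\setminus C$. Let $G_\ell$ be the lowest energy of such a cut.
We use $\theta'\ge0$ in the following form.

\smallskip
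\noindent{\bf (G)} \emph{There are $t,p>0$ and arbitrarily large $\ell$
such that $\Prob(G_\ell\ge t)\ge p$ for all sufficiently large $L$.}
\smallskip

This says only that $G_\ell$ does not tend to zero in probability. It is
expected in the picture of Refs.~\cite{KM00,PY00}, and in the droplet
picture \cite{FH88} with a positive stiffness exponent. Below, $\log^*R$
is the number of times the logarithm must be applied to $R$ to reach a
value at most one.

\smallskip
\noindent{\bf Theorem 1.} \emph{In any dimension, (G) implies that for
every $E<\infty$,}
\begin{equation}
\lim_{R\to\infty}\limsup_{L\to\infty}\Prob\bigl(\Pi_R(E)\bigr)=0 .
\label{main}
\end{equation}
\emph{If the inequality in (G) holds for all large $\ell$, and
$n(r)=O(r^{d_s})$ with $d_s<d$, then there is a constant $c$ such that for
all $E>0$ and $R\ge2$,}
\begin{equation}
\limsup_{L\to\infty}\Prob\bigl(\Pi_R(E)\bigr)\le \frac{c\,(1+E)}{\log^*R}.
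\label{rate}
\end{equation}

The proof rests on two lemmas. The first combines the usual gauge
transformation \cite{Nishimori} with Pr\'ekopa's theorem \cite{Prekopa}.
A related combination was used by Aronow and Lopatto \cite{AL26} for the
free energy of the Sherrington-Kirkpatrick model.

Let $\gamma$ be the standard Gaussian measure on bond variables, and let
$K$ be the cone of all $y$ with $y(C)\ge0$ for every cut $C$. For a family
$\mathcal F$ of cuts, let $G_{\mathcal F}$ be the lowest energy of a
member of $\mathcal F$. Call $\tau$ \emph{$\mathcal F$-stable} if no flip
across a cut outside $\mathcal F$ lowers $H(\tau)$. Let
$N_{\mathcal F}(E)$ count the $\mathcal F$-stable pairs $\pm\tau$ with
$H(\tau)-H(\sigma)\le E$.

\smallskip
\noindent{\bf Lemma 1.} \emph{The law of $x$ is
$\nu=\gamma(\,\cdot\,|K)$. If $\Prob(G_{\mathcal F}\ge t)\ge p$ for some
$t,p>0$, then}
\begin{align}
\Prob(G_{\mathcal F}<s)&\le (s/t)\ln(1/p), && 0\le s\le t,
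\label{small}\\
\Exp\, N_{\mathcal F}(E)&\le p^{-E/t}, && E\ge0 .
\label{count}
\end{align}

\noindent{\it Proof.} For each fixed $\tau$, the vector
$J^\tau=(J_{uv}\tau_u\tau_v)$ has law $\gamma$. Hence the expected number
of pairs $\pm\tau$ with $J^\tau$ in a given set $S$ is
$2^{L^d-1}\gamma(S)$. Since $J^\tau\in K$ exactly when $\tau$ is a ground
state, the first claim follows.

For real $s$, let $K_s$ be the set of $y$ such that $2y(C)\ge s$ for
$C\in\mathcal F$ and $y(C)\ge0$ for all other cuts. Put
$\phi(s)=2^{L^d-1}\gamma(K_s)$. For $s\ge0$ we have
$\phi(s)=\Prob(G_{\mathcal F}\ge s)$, and in particular $\phi(0)=1$.
Moreover, $J^\tau\in K_{-E}$ exactly when $\tau$ is $\mathcal F$-stable
and no flip lowers its energy by more than $E$. Thus
$\phi(-E)=\Exp\,N_{\mathcal F}(E)$.

Pr\'ekopa's theorem states that marginals of log-concave functions are
log-concave. The set $\{(y,s):y\in K_s\}$ is convex, so $\ln\phi$ is
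concave. Therefore $\phi(s)\ge p^{s/t}$ for $0\le s\le t$, which gives
(\ref{small}), and $\phi(-E)\le p^{-E/t}$, which is (\ref{count}).
\hfill$\square$
\smallskip

The second lemma converts a pinned interface of energy $E$ into an
excitation of very small energy by changing finitely many couplings.
Lowering one coupling, as in the construction of critical droplets
\cite{NS2D}, is not enough, because a smaller droplet may flip first. We
therefore also raise the nearby couplings that lie off the interface. For
a cut $C$ containing $e_0$, define
\begin{equation}
f_C(r)=\min\{2x(C'):\ e_0\in C',\ C'\cap B_r\subseteq C\},
\end{equation}
the minimum being over cuts $C'$. This is nondecreasing in $r$, and
$0\le f_C(r)\le 2x(C)$.

\smallskip
\noindent{\bf Lemma 2.} \emph{Let $E,\eta>0$, $1\le r\le3\ell$ and
$L>10\ell$. Let $Q(r,\ell)$ be the event that some cut $C$ of energy at
most $E$ is pinned to distance $3\ell$, has
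$|C\cap B_{3\ell}|\le n(3\ell)$, and satisfies
$f_C(3\ell)\le f_C(r)+\eta$. Then}
\begin{equation}
\Prob\bigl(Q(r,\ell)\bigr)\le \Prob(G_\ell<2\eta)
+\Gamma(r)\sqrt{n(3\ell)/\ell^d},
\label{key}
\end{equation}
\emph{where $\Gamma(r)=(1+E/\eta)\exp[(2+E^2/8)|B_r|]$.}
\smallskip

\noindent{\it Proof.} Let $\mathcal F$ be the family of cuts of scale
$\ell$ with at most $n(3\ell)$ bonds in $B_{2\ell}$. We may assume it is
nonempty, since it contains any cut $C$ as in $Q(r,\ell)$. For
$z\in\Lambda_{\ell-1}$, let $T_z$ be the set of $y\in K$ such that every
minimizer of $y(\cdot)$ over $\mathcal F$ contains $e_z$. A minimizer has
at most $n(3\ell)$ bonds in $B_{2\ell}$, so
\begin{equation}
\sum_{z\in\Lambda_{\ell-1}}\nu(T_z)\le n(3\ell).
\label{sum}
\end{equation}

Fix $z\in\Lambda_{\ell-1}$ and put $A=z+B_r$. Let $Q_z$ be the translate
of $Q(r,\ell)$ by $z$, with $f_C$ now centered at $z$. Suppose that
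$x\in Q_z$, with corresponding cut $C$, and that $G_\ell\ge2\eta$. Put
$U=C\cap A$ and $a=\eta\lfloor f_C(r)/\eta\rfloor$, so that
$0\le a\le E$. Define
\begin{equation}
w=\tfrac12E\,{\bf 1}_{A\setminus U}-\tfrac12a\,{\bf 1}_{\{e_z\}},
\qquad y=x+w .
\end{equation}
We claim that $y\in T_z$.

To see that $y\in K$, let $C'$ be any cut. If $e_z\notin C'$, then
$y(C')\ge x(C')\ge0$. If $e_z\in C'$ and $C'$ meets $A\setminus U$, then
$2y(C')\ge E-a\ge0$. If $e_z\in C'$ and $C'\cap A\subseteq U$, then
$2y(C')\ge f_C(r)-a\ge0$.

Next let $C^*$ attain the minimum defining $f_C(3\ell)$. Inside
$z+B_{3\ell}$, which contains $B_{2\ell}$, it is a subset of $C$. So it
has at most $n(3\ell)$ bonds in $B_{2\ell}$. Also, the paths that join the
ends of $e_z$ to $z+\partial\Lambda_{3\ell}$ while avoiding $C$ avoid
$C^*$ too, and they cross $\partial\Lambda_{2\ell}$. Hence
$C^*\in\mathcal F$. Since $C^*$ misses $A\setminus U$,
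\[
2y(C^*)=f_C(3\ell)-a<2\eta .
\]
On the other hand, every $C'\in\mathcal F$ with $e_z\notin C'$ has
$2y(C')\ge2x(C')\ge2\eta$. This proves the claim.

The vector $w$ depends only on $(U,a)$, which takes at most
$2^{|A|}(1+E/\eta)$ values. Let $S$ be the set of $x$ for which the
construction can be carried out with a given $(U,a)$. Both $S$ and $S+w$
lie in $K$, and $S+w\subseteq T_z$. By Lemma~1,
\[
\int_S e^{-w\cdot x}\,d\nu=e^{|w|^2/2}\,\nu(S+w)
\le e^{E^2|A|/8}\,\nu(T_z).
\]
Because $|x_e|=|J_e|$ and $|w_e|\le E/2$, we also have
$\int e^{w\cdot x}d\nu\le(2e^{E^2/8})^{|A|}$. The Cauchy-Schwarz
inequality gives
\[
\nu(S)^2\le (2e^{E^2/4})^{|A|}\,\nu(T_z).
\]
Summing over $(U,a)$ and using $\Prob(Q_z)=\Prob(Q(r,\ell))$, we get
\[
\Prob\bigl(Q(r,\ell)\bigr)-\Prob(G_\ell<2\eta)
\le\Gamma(r)\sqrt{\nu(T_z)} .
\]
Now average over the at least $\ell^d$ sites $z$, and apply Jensen's
inequality and (\ref{sum}). \hfill$\square$
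\smallskip

The comparison between the number of places where a modification can be
made and the number where it can have been made is in the spirit of
finite-energy arguments in percolation \cite{BK89}. It is the only step
that uses zero density.

\smallskip
\noindent{\it Proof of Theorem 1.} Let $0<\eta\le t/2$ and let
$k\ge2E/\eta$ be an integer. Take $r_0\ge1$ and scales
$\ell_1,\dots,\ell_k$ for which the inequality in (G) holds, such that
the radii $r_i=3\ell_i$ satisfy $r_0<r_1<\dots<r_k$. Suppose that
$R\ge r_k$ and that $\Pi_R(E)$ occurs, with corresponding cut $C$.

The increments $f_C(r_i)-f_C(r_{i-1})$ are nonnegative and add up to at
most $E$, so at least half of them are at most $\eta$. Thus at least $k/2$
of the events $Q(r_{i-1},\ell_i)$ occur, and
\[
\Prob\bigl(\Pi_R(E)\bigr)\le\frac2k\sum_{i=1}^k
\Prob\bigl(Q(r_{i-1},\ell_i)\bigr).
\]
By (\ref{key}) and (\ref{small}), for all large $L$,
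\begin{equation}
\Prob\bigl(\Pi_R(E)\bigr)\le\frac{4\eta}{t}\ln\frac1p
+2\max_i\Gamma(r_{i-1})\sqrt{\frac{n(3\ell_i)}{\ell_i^d}} .
\label{final}
\end{equation}
Since $\Gamma(r_{i-1})$ does not depend on $\ell_i$, we can choose the
$\ell_i$ successively so that the maximum is at most $\eta$. As $\eta$ is
arbitrary, (\ref{main}) follows.

For (\ref{rate}), we may take $E\ge1$. Given $k$, set $\eta=2E/k$,
$r_0=k$ and $\ell_i=\lceil\exp(r_{i-1}^{d+3})\rceil$. We may assume
$E\le kt/4$, since otherwise the probability is trivially at most
$4E/(kt)$. Then $\eta\le t/2$ and $\ln\Gamma(r_{i-1})=O(r_{i-1}^{d+2})$.
So for all $k$ beyond a constant independent of $E$, the maximum in
(\ref{final}) is at most $1/k$, and the right side is $O(E/k)$. For such
$k$ we also have $r_i\le\exp(\exp r_{i-1})$, whence $\log^*r_k\le3k$.
Choosing $k=\lfloor(\log^*R-1)/3\rfloor$ proves (\ref{rate}) for large
$R$. The remaining values of $R$ are covered by enlarging $c$.
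\hfill$\square$
\smallskip

We now pass to infinite volume, where a ground state is a configuration
whose energy cannot be lowered by flipping finitely many spins. Let
$\tau^L$ be any random configurations, with arbitrary dependence on the
couplings, such that $H(\tau^L)-H(\sigma^L)$ is bounded in probability.
Let $(J,\alpha,\beta)$ be any subsequential limit in distribution of
$(J,\sigma^L,\tau^L)$.

\smallskip
\noindent{\bf Corollary.} \emph{Assume (G). Almost surely, either the
interface between $\alpha$ and $\beta$ has positive upper density, or each
of its bonds has an end in a finite domain. In particular, if $\beta$ is a
ground state, then $\beta=\pm\alpha$ or the interface has positive upper
density.}
\smallskip

\noindent{\it Proof.} Suppose the first statement fails. Then for some
fixed bond, with probability $q>0$, the interface $C$ has zero density and
contains that bond with both ends in infinite domains. After applying a
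lattice symmetry we may take the bond to be $e_0$. By Egorov's theorem
there is a deterministic $n(r)=o(r^d)$ such that, with probability at
least $q/2$, this event holds together with $|C\cap B_r|\le n(r)$ for all
$r$. Choose $E$ so that the energy of $\tau^L$ exceeds $E$ with
probability at most $q/4$ for all $L$. The conditions on $C$ up to
distance $R$ involve finitely many spins, so
$\limsup_L\Prob(\Pi_R(E))\ge q/4$ for every $R$. This contradicts
(\ref{main}).

For the second statement, note that $\alpha$ is a ground state and that
flipping a finite domain changes the energies of $\alpha$ and $\beta$ by
opposite amounts. If $\beta$ is also a ground state, both changes vanish.
Almost surely no nonempty finite signed sum of couplings vanishes, so
there is no finite domain. \hfill$\square$
\smallskip

The Corollary applies, for example, to the critical droplet of a fixed
bond, which is not a translation-invariant selection. In finite volume
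both sides of that droplet are connected, so an infinite limiting boundary
has infinite domains at both ends of the bond. Under (G), such a boundary
cannot have zero density.

The rate in (\ref{rate}) is very slow because the excitations there are
arbitrary. A much better one holds for metastable excitations. Fix
$\epsilon>0$, and let $\mathcal S$ be the family of system-size cuts:
those containing a bond whose two ends lie in domains of diameter at least
$\epsilon L$. Call $\tau$ \emph{metastable} if it is $\mathcal S$-stable,
i.e., if only a system-size flip can lower its energy. Let $t_L$ be a
median of $G_{\mathcal S}$. This is the typical lowest energy of a
system-size excitation, written $L^{\theta'}$ in Ref.~\cite{PY00}. The
next result does not assume (G).

\smallskip
\noindent{\bf Theorem 2.} \emph{The probability that some metastable
excitation of energy at most $E$, with at most $m$ interface bonds, has an
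interface meeting $B_r$ is at most}
\begin{equation}
|B_r|\,m\,L^{-d}\,2^{E/t_L}.
\end{equation}
\emph{In particular, for $m=L^{d_s}$ and $E=\kappa\, t_L\log_2L$ it is at
most $|B_r|\,L^{-(d-d_s-\kappa)}$.}
\smallskip

\noindent{\it Proof.} By (\ref{count}) with $p=1/2$, the expected number
of metastable pairs of energy at most $E$ is at most $2^{E/t_L}$. An
interface with at most $m$ bonds contains at most $m$ of the $L^d$
translates of a given bond. Since $\mathcal S$ and the law of $J$ are
translation invariant, the expected number of the pairs in question whose
interface contains that bond is at most $mL^{-d}2^{E/t_L}$. Now sum over
the bonds of $B_r$. \hfill$\square$
\smallskip

Some hypothesis like (G) is necessary in Theorem~1. In $d=1$, flipping the
arc between $e_0$ and the opposite bond of the ring gives a pinned
interface with energy of order one. We do not prove (G) in any dimension,
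and we do not know whether new ground states of finite energy and zero
interface density can occur when it fails. Nor do we exclude pinned
interfaces of infinite energy, such as coupling-dependent boundary
conditions might produce. For translation-invariant selections, both
cases are excluded by Ref.~\cite{NS01}.

Thus, if large-scale excitation energies stay of order one, as reported in
Refs.~\cite{KM00,PY00}, or grow with the scale, then even an exhaustive
search through all excitations of bounded energy will not find a pinned
interface with $d_s<d$. Any new ground state reached at finite energy must
differ from the original one on a set of bonds of positive upper density.

\begin{thebibliography}{99}

\bibitem{KM00} F.~Krzakala and O.C.~Martin, Phys.\ Rev.\ Lett.\ {\bf 85},
3013 (2000).

\bibitem{PY00} M.~Palassini and A.P.~Young, Phys.\ Rev.\ Lett.\ {\bf 85},
3017 (2000).

\bibitem{NS00} C.M.~Newman and D.L.~Stein, \emph{Comment on ``Nature of
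the Spin Glass State''}, arXiv:cond-mat/0010033.

\bibitem{NS01} C.M.~Newman and D.L.~Stein, Phys.\ Rev.\ Lett.\ {\bf 87},
077201 (2001).

\bibitem{NS25} C.M.~Newman and D.L.~Stein, \emph{Ground State Excitations
and Energy Fluctuations in Short-Range Spin Glasses}, arXiv:2510.27507.

\bibitem{NS26} C.M.~Newman and D.L.~Stein, \emph{Absence of
$\sigma$-criticality in Short-Range Spin Glasses}, arXiv:2611.31584.

\bibitem{FH88} D.S.~Fisher and D.A.~Huse, Phys.\ Rev.\ B {\bf 38}, 386
(1988).

\bibitem{Nishimori} H.~Nishimori, Prog.\ Theor.\ Phys.\ {\bf 66}, 1169
(1981).

\bibitem{Prekopa} A.~Pr\'ekopa, Acta Sci.\ Math.\ (Szeged) {\bf 34}, 335
(1973).

\bibitem{AL26} P.M.~Aronow and P.~Lopatto, \emph{Quantitative Parisi
formulas and fluctuations in the Sherrington-Kirkpatrick model},
arXiv:2609.09103.

\bibitem{NS2D} C.M.~Newman and D.L.~Stein, Phys.\ Rev.\ Lett.\ {\bf 84},
3966 (2000).

\bibitem{BK89} R.M.~Burton and M.~Keane, Commun.\ Math.\ Phys.\ {\bf 121},
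501 (1989).

\end{thebibliography}

\end{document}
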